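\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{quest}[subsection]{Question}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\title{On Zariski decompositions and numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a divisor on a projective variety of dimension $n$ whose
Nakayama-Zariski decomposition has nef positive part, of numerical dimension $\nu$.
We determine the possible values of $\kappa_\sigma(D)$: either $\kappa_\sigma(D)=\nu$
or $1\le \nu<\kappa_\sigma(D)\le n-2$, and every such value is attained by the log
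divisor $K_X+B+P$ of a log smooth klt polarized pair. We also construct Cartier
divisors with semi-ample positive part for which $\kappa=1$ and $\kappa_\sigma\ge n-3$.
\end{abstract}

\section{Introduction}

The ground field is $\C$. Birkar and Hu \cite{BH} proved that a projective log canonical
(lc) pair $(X,B)$ has a log minimal model as soon as $K_X+B$ birationally has a
Nakayama-Zariski decomposition with nef positive part. In the same paper they introduced
polarized pairs $(X,B+P)$, where $P$ is an arbitrary nef $\R$-divisor, and asked how far
the theory of usual pairs extends to them. Their theorem extends when the nef divisors
involved are positive combinations of nef Cartier divisors (see \cite{TX}), and Hu
\cite{Hu} obtained weak minimal models under an effectivity hypothesis. For rational
coefficients, the recent preprint \cite{OAI} gives minimal models in all dimensions.

On a log minimal model the log divisor is its own positive part. So whenever such a model
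exists, the positive part computes Nakayama's numerical dimension $\kappa_\sigma$.
In this paper we find out exactly how much of this follows from the decomposition alone.

\begin{thm}\label{t-main-1}
Let $n\ge 1$ and $0\le \nu,k\le n$ be integers. The following conditions are equivalent:

(1) on some normal projective variety of dimension $n$ there is a pseudo-effective
$\R$-Cartier divisor $D$ with $\kappa_\sigma(D)=k$ which birationally has a
Nakayama-Zariski decomposition with nef positive part of numerical dimension $\nu$;

(2) there is a log smooth klt polarized pair $(X,B+P)$ of dimension $n$, with $B$ a
$\Q$-divisor, such that $\kappa_\sigma(K_X+B+P)=k$ and $P_\sigma(K_X+B+P)$ is nef of
numerical dimension $\nu$;

(3) either $k=\nu$, or $1\le \nu<k\le n-2$.
\end{thm}

Thus, in this respect, polarized log divisors with real nef part behave no better than
arbitrary divisors. The restriction (3) is proved in Section \ref{s-NZD}, and the pairs
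are constructed in Section \ref{s-pairs}. When $k>\nu$ they necessarily have no log
minimal model.

The construction uses a Liouville number, and one may hope that the phenomenon disappears
for integral divisors, at least if the positive part is semi-ample. It does not.

\begin{thm}\label{t-main-2}
Let $n\ge 3$, $g=\rddown{\frac{n-1}{2}}$ and
$$
e=n-3+\frac{2g+4-n}{2^g}.
$$
There exist a smooth projective variety $X$ of dimension $n$, a semi-ample Cartier divisor
$P$ with $\kappa(P)=1$, and a prime divisor $N$, such that $D=P+N$ satisfies the following:

(1) $D=P+N$ is the Nakayama-Zariski decomposition of $D$, and it is also a
Fujita-Zariski and a CKM-Zariski decomposition;

(2) for every sufficiently ample divisor $A$ there are $c,c'>0$ such that
$c\,m^e\le h^0(mD+A)\le c'm^e$ for $m\gg 0$.

In particular, $\kappa(D)=1$, whereas $\kappa_\sigma(D)=2$ if $n=4$ and
$\kappa_\sigma(D)=n-3$ if $n\ge 5$.
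\end{thm}

So for $n\ge 4$ a divisor with semi-ample positive part need not be abundant in the sense
$\kappa=\kappa_\sigma$ used in \cite[Section 5]{BH}. For the proof see Section
\ref{s-Cartier}.

Lehmann \cite{Lehmann} stated that the various numerical dimensions of a divisor agree,
and that they do not change on passing to the positive part. Lesieutre \cite{Lesieutre}
showed that they need not agree: he found an $\R$-divisor on a threefold whose perturbed
sections grow like $m^{3/2}$. Choi and Park \cite{CP} showed that the gap can be
arbitrarily large. Lesieutre's divisor is irrational and it is its own positive part,
which is not nef. In our examples the positive part is nef and the extra sections come
from the negative part.

Several ingredients are borrowed. The effect of Diophantine approximation on the growth of
sections appears in Filip-Lesieutre-Tosatti \cite{FLT}, and surfaces like the one in
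Section \ref{s-pairs} appear in Totaro \cite{Totaro}. The use of split projective bundles
over abelian varieties goes back to Cutkosky \cite{Cutkosky} and Nakayama
\cite{Nakayama}. The iterated square roots in Section \ref{s-Cartier} are modelled on an
example of Sturm \cite{Sturm} in semi-definite programming.

These results fall short of the main open problems in the subject. We prove neither the
termination of flips nor the existence of Zariski decompositions for klt polarized pairs.
Section \ref{s-questions} records two questions that remain.

\section{Preliminaries}

Divisors are $\R$-divisors unless stated otherwise. For positive functions of $m$ we write
$f\asymp f'$ if $f/f'$ and $f'/f$ are bounded for $m\gg 0$.\\

\textbf{Polarized pairs.}
Following \cite{BH}, a \emph{polarized pair} $(X,B+P)$ is a projective pair $(X,B)$
together with a nef $\R$-divisor $P$. It is klt, or log smooth, if $(X,B)$ is.\\

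\textbf{Zariski decompositions.}
Let $X$ be smooth and projective, $H$ ample, and $\Gamma$ a prime divisor. If $D$ is big,
$\sigma_\Gamma(D)$ is the infimum of the coefficients of $\Gamma$ in the effective
divisors numerically equivalent to $D$. For a big $\Q$-divisor it is enough to use the
linear systems $|mD|$. If $D$ is pseudo-effective, one sets
$$
\sigma_\Gamma(D)=\lim_{\epsilon\to 0^+}\sigma_\Gamma(D+\epsilon H),\qquad
N_\sigma(D)=\sum\sigma_\Gamma(D)\Gamma,
$$
and $P_\sigma(D)=D-N_\sigma(D)$. We use the following facts from
\cite[III.1]{Nakayama}:

$\bullet$ $N_\sigma(D)$ is a finite sum and depends only on the numerical class of $D$;

$\bullet$ $N_\sigma(D+\epsilon H)\le N_\sigma(D)$;

$\bullet$ if $D\equiv P+N$ with $P$ nef and $N\ge 0$, then $N_\sigma(D)\le N$;

$\bullet$ $P_\sigma(D)$ is big if $D$ is big;

$\bullet$ $P_\sigma(D)$ lies in the closed movable cone, so its restriction to any prime
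divisor is pseudo-effective.

A divisor $D$ on a normal variety \emph{birationally} has a Nakayama-Zariski decomposition
with nef positive part if $P_\sigma(f^*D)$ is nef for some resolution $f$. A decomposition
with nef positive part pulls back to the Nakayama-Zariski decomposition on every higher
smooth model \cite[Section 4]{BH}.

An expression $D=P+N$ with $P$ nef and $N\ge 0$ is a \emph{Fujita-Zariski decomposition}
if $P'\le f^*P$ for every birational morphism $f$ from a normal projective variety and
every nef $P'\le f^*D$. It is a \emph{CKM-Zariski decomposition} if
$H^0(\rddown{mP})=H^0(\rddown{mD})$ for all $m\ge 1$. By the facts above, a
Nakayama-Zariski decomposition with nef positive part has both properties.\\

\textbf{Numerical dimension.}
For a nef divisor $P$ on $X$, $\nu(P)$ is the largest $j$ with
$P^j\cdot H^{\dim X-j}>0$. For a pseudo-effective $D$, $\kappa_\sigma(D)$ is the largest
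integer $k$ such that
$$
\limsup_{m\to\infty} m^{-k}h^0(\rddown{mD}+A)>0
$$
for some Cartier divisor $A$. On a singular variety it is computed on a resolution.
By \cite[V.2.7]{Nakayama}, $\kappa_\sigma$ is a numerical invariant, it is unchanged by
birational pullback, and it does not decrease when an effective divisor is added.
It equals $\nu$ on nef divisors. Moreover, $\kappa_\sigma(D)=\dim X$ exactly when $D$ is
big, and $\kappa_\sigma(D)=0$ exactly when $P_\sigma(D)\equiv 0$.

\begin{lem}\label{l-num}
Let $X$ be smooth and projective of dimension $d\ge 1$.

(1) For each bounded subset of $N^1(X)_\R$ there is a Cartier divisor $A$ such that
$h^0(L+A)>0$ for every Cartier divisor $L$ whose class lies in that subset.

(2) Let $L_m$ be Cartier divisors such that $L_m/m$ converges in $N^1(X)_\R$ to a nef class
$\xi$ with $\xi^d=0$. Then $h^0(L_m)=o(m^d)$.
\end{lem}
\begin{proof}
Let $H$ be very ample and put $A_0=K_X+(d+1)H$. By Kodaira vanishing and
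Castelnuovo-Mumford regularity, $A_0+L$ is globally generated for every nef Cartier
divisor $L$. For (1), take $A=A_0+aH$ with $a\gg 0$.

For (2), let $Q$ be a $\Q$-divisor with $Q-\xi$ ample, and let $m'$ be the least integer
$\ge m$ such that $m'Q$ is integral. For $m\gg 0$ the divisor $m'Q-L_m-A_0$ is nef, hence
$h^0(L_m)\le h^0(m'Q)$. Thus $\limsup m^{-d}h^0(L_m)\le Q^d/d!$. Now let $Q$ tend to $\xi$.
\end{proof}

\section{Decompositions with nef positive part}\label{s-NZD}

\begin{prop}\label{p-bound}
Let $D$ be a pseudo-effective divisor on a smooth projective variety $X$ of dimension $n$.
Assume that $P=P_\sigma(D)$ is nef, and put $\nu=\nu(P)$. Then either
$\kappa_\sigma(D)=\nu$, or $1\le \nu<\kappa_\sigma(D)\le n-2$.
\end{prop}
\begin{proof}
Since $D\ge P$, we have $\kappa_\sigma(D)\ge \nu$. Equality holds if $\nu=0$ or $\nu=n$.
If $\nu<n$, then $D$ is not big, so equality also holds if $\nu=n-1$. Assume from now on
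that $1\le \nu\le n-2$. We must show that $\kappa_\sigma(D)\le n-2$.

Let $N=N_\sigma(D)$, and let $H$ be a smooth very ample prime divisor which is not a
component of $N$. It is enough to prove that $h^0(\rddown{mD}+aH)=o(m^{n-1})$ for each
integer $a\ge 1$. Put
$$
N_m=N_\sigma\Big(D+\frac{a}{m}H\Big),\qquad L_m=\rddown{mD}-\rddown{mN_m}.
$$
Then $N_m\le N$ and $N_m\to N$. Hence $L_m/m\to P$.

If $G\in|\rddown{mD}+aH|$, then $G+\{mD\}$ is effective and numerically equivalent to
$mD+aH$, so $G+\{mD\}\ge mN_m$. Rounding down gives $G\ge \rddown{mN_m}$. Therefore
$$
h^0(\rddown{mD}+aH)=h^0(L_m+aH).
$$
As $D$ is not big and $L_m\le mD$, we have $h^0(L_m-H)=0$. Restricting repeatedly to $H$,
we get
$$
h^0(L_m+aH)\le \sum_{j=0}^{a}h^0\big(H,(L_m+jH)|_H\big).
$$
Since $P^{n-1}\cdot H=0$, each term is $o(m^{n-1})$ by Lemma \ref{l-num} (2).
\end{proof}

\section{Polarized pairs}\label{s-pairs}

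We construct a nef divisor $P$ and a divisor $N$ which is the negative part of $P+N$.
The divisor $P$ is very well approximated by multiples of fibres of pencils, and $N$
starts to move when enough of these fibres are added to it.\\

\textbf{A surface.}
Let $E=\C/\Z[i]$, and let $G=\langle i\rangle$ act diagonally on $E^2$. Let
$\beta\colon W\to E^2$ be the blowup of the sixteen $2$-torsion points, which are the
points with non-trivial stabilizer. The stabilizers on $W$ are generated by reflections,
so $S=W/G$ is smooth. The quotient map $\rho\colon W\to S$ has ramification index $4$
along the four exceptional curves over the fixed points of $G$, and index $2$ along the
other twelve. Let $C_1,\dots,C_4\subset S$ be the images of the first four curves. The
ramification formula gives
$$
K_S+\tfrac12(C_1+\dots+C_4)\equiv 0.
$$
Let $C=C_1$ be the image of the exceptional curve $C_W$ over the origin, so that
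$\rho^*C=4C_W$.

For coprime integers $p,q$, the homomorphism $E^2\to E$ given by
$(z_1,z_2)\mapsto qz_1-pz_2$ is $G$-equivariant. Its kernel $\Gamma_{p,q}$ is an elliptic
curve. It induces a morphism $S\to E/G\simeq\PP^1$, and we let $F_{p,q}$ be the fibre over
the image of $0$. Then
$$
\rho^*F_{p,q}=4\beta^*\Gamma_{p,q}\qquad\mbox{and}\qquad F_{p,q}\ge C.
$$
For $t\in\R$ put
$$
Q_t=(1-t)F_{0,1}+(t^2-t)F_{1,0}+tF_{1,1},
$$
and let $\Gamma_t$ be the same combination of $\Gamma_{0,1},\Gamma_{1,0},\Gamma_{1,1}$.
The Hermitian form of $\Gamma_{p,q}$ is $|qz_1-pz_2|^2$, and that of $\Gamma_t$ is
$|z_1-tz_2|^2$. Hence, for $q\neq 0$,
$$
\Gamma_{p,q}\equiv q^2\Gamma_{p/q},\qquad F_{p,q}\equiv q^2Q_{p/q}.
$$
The curves $\Gamma_{0,1},\Gamma_{1,0},\Gamma_{1,1}$ have square zero and pairwise
intersection number one, which gives $\Gamma_t\cdot\Gamma_{t'}=(t-t')^2$. By continuity
every $Q_t$ is nef, and $\nu(Q_t)=1$.

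\begin{lem}\label{l-surface}
If $\theta$ is irrational and $x>0$, then $Q_\theta-xC$ is not pseudo-effective.
\end{lem}
\begin{proof}
Let $\Gamma=\Gamma_{p,q}$ and $\Gamma'=\Gamma_{p',q'}$ be distinct, with $q,q'\neq 0$.
We claim that $L=\beta^*(\Gamma+\Gamma')-C_W$ is nef. It is pulled back from the blowup of
the origin alone. There it is the sum of the exceptional curve and the birational
transforms of $\Gamma$ and $\Gamma'$. Its degree is $1$ on the first curve and
$\Gamma\cdot\Gamma'-1\ge 0$ on the other two, which proves the claim. Now
$$
\tfrac14\rho^*(Q_\theta-xC)\cdot L=(\beta^*\Gamma_\theta-xC_W)\cdot L
=(q\theta-p)^2+(q'\theta-p')^2-x.
$$
This is negative if $p/q$ and $p'/q'$ are sufficiently late convergents of $\theta$.
\end{proof}

From now on $\theta$ is a Liouville number, for example $\sum_{j\ge 1}10^{-j!}$.\\

\textbf{The pairs.}
Fix $s\ge 1$ and let $Y=S\times(\PP^1)^s$. A divisor on $S$ and its total pullback to any
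variety over $S$ will be denoted by the same letter. Let $T_l\subset Y$ be the pullback of
$0$ from the $l$-th copy of $\PP^1$, and let $R_l$ be the pullback of the sum of four
distinct points, one of which is $0$. Put
$$
B_Y=\tfrac12(C_1+\dots+C_4)+\tfrac12(R_1+\dots+R_s).
$$
Then $(Y,B_Y)$ is log smooth and $K_Y+B_Y\equiv 0$.

For $l=1,\dots,s$ in turn, blow up the intersection of the birational transforms of $C$ and
$T_l$. Let $\pi\colon X\to Y$ be the composite, $E_l$ the exceptional divisors, and
$T_l'$ and $B_X$ the birational transforms of $T_l$ and $B_Y$. Each centre is a
codimension two stratum lying on two components of coefficient $\frac12$, so each blowup
is crepant. Thus $(X,B_X)$ is log smooth, $K_X+B_X\equiv 0$, and
\begin{equation}\label{e-pullback}
\pi^*T_l=T_l'+E_l,\qquad \pi^*C\ge E_1+\dots+E_s.
\end{equation}
On $X$ define
$$
N=\tfrac14(T_1'+\dots+T_s'),\qquad B=B_X+N,\qquad P=Q_\theta,\qquad D=P+N.
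$$
Then $(X,B+P)$ is a log smooth klt polarized pair of dimension $s+2$, with $\nu(P)=1$ and
$K_X+B+P\equiv D$.

\begin{lem}\label{l-negative}
We have $N_\sigma(D)=N$.
\end{lem}
\begin{proof}
As $P$ is nef, $P_\sigma(D)=P+\sum x_lT_l'$ with $x_l\ge 0$. Fix $l$. The restriction of
$P_\sigma(D)$ to $T_l'$ is pseudo-effective, hence so is its restriction to a very general
fibre of $T_l'\to(\PP^1)^{s-1}$. Near such a fibre, $\pi$ is just the blowup of
$C\cap T_l$. So the fibre is a copy of $S$, it is disjoint from the other $T_j'$, and
$E_l$ restricts to $C$ on it. By \eqref{e-pullback}, $T_l'$ restricts to the class of $-C$.
Therefore $Q_\theta-x_lC$ is pseudo-effective on $S$, and $x_l=0$ by Lemma
\ref{l-surface}.
\end{proof}

\begin{lem}\label{l-growth}
We have $\kappa_\sigma(D)=s$.
\end{lem}
\begin{proof}
Proposition \ref{p-bound} and Lemma \ref{l-negative} give $\kappa_\sigma(D)\le s$.

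There are infinitely many coprime $p,q$ with $q\ge 2$ and $|\theta-p/q|\le q^{-2s-2}$.
For each of them put
$$
\mu=q^{2s},\qquad m=2q^{2s+2},\qquad L=2\mu F_{p,q}+\mu\sum T_l'.
$$
Since $2\mu F_{p,q}\equiv mQ_{p/q}$, we have
$$
mD-L\equiv m(Q_\theta-Q_{p/q})+\Big(\frac m4-\mu\Big)\sum T_l'.
$$
The first term on the right stays in a bounded subset of $N^1(X)_\R$, and
$\frac m4\ge \mu$. So $\rddown{mD}-L$ is the sum of an effective Cartier divisor and a
Cartier divisor of bounded class. By Lemma \ref{l-num} (1) there is $A$, independent of
$p,q$, such that $h^0(\rddown{mD}+A)\ge h^0(L)$.

On $X$ we have $F_{p,q}\ge \sum E_l$ by \eqref{e-pullback}, hence
$$
L\ge \mu\Big(F_{p,q}+\sum\pi^*T_l\Big).
$$
The right hand side is the pullback of $\mathcal O(\mu,\dots,\mu)$ under a surjective
morphism $X\to(\PP^1)^{s+1}$. Thus, for infinitely many $m$,
$$
h^0(\rddown{mD}+A)\ge \mu^{s+1}=(m/2)^s.\qedhere
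$$
\end{proof}

\begin{proof}(of Theorem \ref{t-main-1})
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{p-bound} applied on a
resolution.

Assume (3). Let $\Delta$ be the boundary on $\PP^1$ consisting of four points with
coefficient $\frac12$. If $k=\nu$, take the product of $n$ copies of $(\PP^1,\Delta)$,
and let the nef part be the sum of the pullbacks of a point from $\nu$ of the factors.

Otherwise put $s=k-\nu+1$ and let $(X,B+P)$ be the pair constructed above. Let $(X',B')$
be the product of $(X,B)$ with $n-2-s$ copies of $(\PP^1,\Delta)$. Note that
$n-2-s\ge \nu-1$. Let $U$ be the sum of the pullbacks of a point from $\nu-1$ of the new
factors, and let $U'$ be the corresponding sum for the remaining $n-2-k$ new factors.
Put $P'=P+U$, omitting pullbacks from the notation. Then $\nu(P')=\nu$ and
$$
K_{X'}+B'+P'\equiv D':=P'+N.
$$
The proof of Lemma \ref{l-negative} gives $N_\sigma(D')=N$, because $U$ is trivial on the
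copies of $S$ used there. For a Cartier divisor $A$ on $X$ and an integer $a\ge 0$, put
$A'=A+a(U+U')$. By the K\"unneth formula,
$$
h^0(X',\rddown{mD'}+A')=h^0(X,\rddown{mD}+A)\,(m+a+1)^{\nu-1}(a+1)^{n-2-k}.
$$
Every Cartier divisor on $X'$ is dominated by such an $A'$ up to linear equivalence.
Hence $\kappa_\sigma(D')=s+\nu-1=k$ by Lemma \ref{l-growth}.
\end{proof}

\textbf{Log minimal models.}
Let $(X,B+P)$ be as in Theorem \ref{t-main-1} (2) with $k>\nu$, and put $D=K_X+B+P$.
Then no LMMP on $D$ terminates, so \cite[Conjecture 1.3]{BH} needs a hypothesis on $P$.
Indeed, since $D$ is pseudo-effective, such an LMMP would end with a model $Z$ on which
$D_Z$ is nef. On a common resolution $f\colon V\to X$, $h\colon V\to Z$ we would have
$f^*D=h^*D_Z+J$ with $J\ge 0$ exceptional over $Z$. By \cite[Lemma 4.1 (2)]{BH}, adding
such a divisor does not change the positive part. So $h^*D_Z=f^*P_\sigma(D)$ has numerical
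dimension $\nu$. On the other hand, for a Cartier divisor $A$ on $V$ and a Cartier divisor
$A_Z\ge h_*A$, we have
$$
H^0(\rddown{mf^*D}+A)\subseteq H^0(\rddown{mD_Z}+A_Z)
=H^0(\rddown{mh^*D_Z}+h^*A_Z).
$$
This gives $k\le \nu$, a contradiction.

\section{Decompositions with semi-ample positive part}\label{s-Cartier}

Let $n,g,e$ be as in Theorem \ref{t-main-2} and put $r=n-g-1$. Then $r=g$ or $r=g+1$.\\

\textbf{The variety.}
Let $Z=E^{g+1}$, where again $E=\C/\Z[i]$, with coordinates $z_0,\dots,z_g$. Its
N\'eron-Severi group is the group of Hermitian matrices with entries in $\Z[i]$. A line
bundle with matrix $M$ has no non-zero section unless $M$ is positive semi-definite, and
it has $h^0=\det M$ if $M$ is positive definite \cite[Chapter 3]{BL}. The effective
divisor $\Theta=\sum\{z_j=0\}$ has matrix $I$. So in the semi-definite case Hadamard's
inequality gives
\begin{equation}\label{e-Hadamard}
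h^0\le \det(M+I)\le \prod_j(M_{jj}+1).
\end{equation}

Write $u_{jl}$, $0\le j,l\le g$, for the matrix units. The divisor $F=\{z_0=0\}$ has matrix
$u_{00}$. Choose divisors $L_1,\dots,L_r$ on $Z$ with the following matrices:

$\bullet$ $u_{0j}+u_{j0}+u_{j+1,j+1}$ for $L_j$, when $1\le j<g$;

$\bullet$ $u_{0g}+u_{g0}$ for $L_g$;

$\bullet$ $iu_{0g}-iu_{g0}$ for $L_{g+1}$, when $r=g+1$.

Let
$$
\pi\colon X=\PP\big(\mathcal O_Z\oplus\mathcal O_Z(L_1)\oplus\dots\oplus
\mathcal O_Z(L_r)\big)\to Z
$$
be the bundle of rank one quotients. It has dimension $n$. The summand $\mathcal O_Z$ gives
a section of $\mathcal O_X(1)$ whose zero divisor $N$ is prime. Put $P=\pi^*F$ and $D=P+N$.
Then $P$ is semi-ample and $\kappa(P)=1$. Fix an integer $b_0\ge 1$ such that
$H=N+b_0\pi^*\Theta$ is ample.

For integers $m,a\ge 1$ and $b=ab_0$ we have
\begin{equation}\label{e-sum}
H^0(X,mD+aH)=\bigoplus_{x}H^0\Big(Z,\;mF+b\Theta+\sum x_jL_j\Big),
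\end{equation}
where $x$ runs over the vectors in $\Z_{\ge 0}^r$ with $\sum x_j\le m+a$. Sections in the
summand indexed by $x$ vanish along $N$ to order $m+a-\sum x_j$. The matrix of this
summand is
$$
M(x)=\begin{pmatrix}
m+b & y_1 & \cdots & y_g\\
\bar y_1 & d_1 & & \\
\vdots & & \ddots & \\
\bar y_g & & & d_g
\end{pmatrix}.
$$
Here $d_j=x_{j-1}+b$ with $x_0=0$, and $y_j=x_j$, except that $y_g=x_g+ix_{g+1}$ when
$r=g+1$.

\begin{lem}\label{l-roots}
Assume that $m\ge b$ and that $M(x)$ is positive semi-definite. Then
$|y_j|\le 4m(b/m)^{2^{-j}}$ for $1\le j\le g$.
\end{lem}
\begin{proof}
Put $\tau_j=m(b/m)^{2^{-j}}$. Then $b=\tau_0\le\tau_1\le\cdots$ and
$\tau_j^2=m\tau_{j-1}$. By induction $x_{j-1}\le 4\tau_{j-1}$, so $d_j\le 5\tau_{j-1}$.
The principal minor with indices $0,j$ is non-negative, hence
$|y_j|^2\le(m+b)d_j\le 10\tau_j^2$.
\end{proof}

\begin{proof}(of Theorem \ref{t-main-2})
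(1) Let $\epsilon$ be a rational number with $0<\epsilon b_0\le 1$, and apply
\eqref{e-sum} with $a=\epsilon m$. By Lemma \ref{l-roots}, every non-zero summand has
$\sum x_j\le 4rm(\epsilon b_0)^{2^{-g}}$. Therefore
$$
\sigma_N(D+\epsilon H)\ge 1-4r(\epsilon b_0)^{2^{-g}}.
$$
Letting $\epsilon\to 0$ gives $N_\sigma(D)\ge N$. The opposite inequality holds because
$P$ is nef. The other two assertions follow as explained in Section 2.

(2) If $A$ is sufficiently ample, then $A-H$ and $aH-A$ have non-zero sections for some
$a$. So it is enough to show that $h^0(mD+aH)\asymp m^e$ for each fixed $a\ge 1$. Put
$t_j=m^{1-2^{-j}}$ for $0\le j\le g$, and $t_{g+1}=t_g$. Define
$$
\Lambda=m\,\prod_{j=0}^{g-1}t_j\,\prod_{j=1}^{r}t_j.
$$
This is a power of $m$, with exponent
$$
1+(g-2+2^{1-g})+(g-1+2^{-g})+(r-g)(1-2^{-g})=e.
$$

By Lemma \ref{l-roots}, a non-zero summand of \eqref{e-sum} has $x_j=O(t_j)$ for all $j$.
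So there are $O(t_1\cdots t_r)$ such summands. By \eqref{e-Hadamard}, each has dimension
$O(m\,t_0\cdots t_{g-1})$. Hence $h^0(mD+aH)=O(\Lambda)$.

For the lower bound put $\delta=\frac{1}{16g}$, and consider the vectors $x$ with
$\delta t_j\le x_j\le 2\delta t_j$ for all $j$. They satisfy $\sum x_j\le m$, and their
number is $\asymp t_1\cdots t_r$. For each of them and each $1\le j\le g$ we have
$$
d_j\ge \delta t_{j-1},\qquad |y_j|^2\le 8\delta^2t_j^2=8\delta^2m\,t_{j-1}.
$$
Thus $|y_j|^2/d_j\le \frac{m}{2g}$, and
$$
\det M(x)=\Big(m+b-\sum_{j=1}^g\frac{|y_j|^2}{d_j}\Big)\prod_{j=1}^g d_j
\ge \frac{\delta^g}{2}\,m\,t_0\cdots t_{g-1}.
$$
Since the $d_j$ and the determinant are positive, $M(x)$ is positive definite. So the
summand has dimension $\det M(x)$. Adding up these summands shows that $h^0(mD+aH)$ is at
least a positive constant times $\Lambda$.

Finally, $\kappa(D)=\kappa(P)=1$ by (1), and $\kappa_\sigma(D)=\rddown{e}$ by (2). We have
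$e=2$ for $n=4$, and $n-3<e<n-2$ for $n\ge 5$.
\end{proof}

\section{Questions}\label{s-questions}

For $n\ge 5$, Theorem \ref{t-main-2} misses the bound of Proposition \ref{p-bound} by one.

\begin{quest}
Let $n\ge 5$. Is there a Cartier divisor $D$ on a smooth projective variety of dimension
$n$ such that $P_\sigma(D)$ is semi-ample, $\kappa(D)=1$, and $\kappa_\sigma(D)=n-2$?
\end{quest}

The pairs of Section \ref{s-pairs} do have Zariski decompositions, so they leave the
following question open.

\begin{quest}
Let $(X,B+P)$ be a klt polarized pair of arbitrary dimension with $K_X+B+P$
pseudo-effective. Does $K_X+B+P$ birationally have a Nakayama-Zariski decomposition with
nef positive part?
\end{quest}

By Theorem \ref{t-main-1}, even a positive answer would not reduce the computation of
$\kappa_\sigma(K_X+B+P)$ to that of the positive part.

\end{document}
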